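\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bK}{\mathbb K}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lord}{lord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\mult}{mult}

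\title{Birational unboundedness of Fano foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that log canonical Fano foliations and $1$-log canonical Fano adjoint foliated structures on smooth projective varieties of fixed dimension are not birationally bounded. The ambient varieties depend on arbitrarily many parameters, even up to stable birational equivalence. This gives negative answers to the birational forms of two questions of Chang and Chen.
\end{abstract}
\maketitle

\section{Introduction}

Fano manifolds of a given dimension form a bounded family \cite{KMM}, and so do Fano varieties with $\delta$-log canonical singularities \cite{Bir}. A moduli theory for Fano foliations would need a similar statement. Chang and Chen \cite[Questions 1.1 and 1.2]{CC} asked for it in two forms: for Fano foliations with mild singularities, and for $\delta$-lc adjoint foliated structures with $-(tK_\cF+(1-t)K_X+\Delta)$ ample. For smooth $X$, the first question was also raised by Araujo; see the introduction of \cite{CHL}.

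The known positive results keep $t$ away from $1$. The toric case is \cite[Theorem 4.5]{CC}, with a bound depending on $t$. By \cite[Theorem B]{CHL}, boundedness holds for log canonical algebraically integrable foliations on $\varepsilon$-lc varieties when $\varepsilon\le t\le 1-\varepsilon$. At $t=1$ there are unbounded families, on singular varieties \cite[Example 3.9]{CJV} and on the smooth toric threefolds of \cite[Example 4.2]{CC}. For toric foliations, however, the failure lies only in the choice of model. Each of them is birational to a linear foliation on a torus, and these are parametrized by a Grassmannian. So the following weaker statements hold for all toric foliations, and one may hope that they hold in general.

\begin{question}\label{q:fano}
Are the smooth projective varieties of dimension $n$ that carry a log canonical Fano foliation birationally bounded?
\end{question}

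\begin{question}\label{q:adjoint}
Fix $n$ and $\delta\in(0,1]$. Are the varieties of dimension $n$ that carry a $\delta$-lc Fano adjoint foliated structure, for some $t\in[0,1)$, birationally bounded?
\end{question}

We show that both answers are negative. To measure the failure, let $\mu(X)$ be the least transcendence degree of a field of definition of a variety stably birational to $X$ (Definition~\ref{def:mu}). This number is bounded on any birationally bounded set.

\begin{theorem}[Theorem~\ref{thm:adjoint}]
Fix integers $0<r<n$ with $r\ge5$ or $r\le n-4$. For every integer $k\ge2$, there is a log canonical algebraically integrable foliation $\cF$ of rank $r$ on a projective variety $X$ of dimension $n$ such that, for $t=1-\frac1k$:
\begin{enumerate}
\item $-(tK_\cF+(1-t)K_X)$ is ample and $(X,\cF,t)$ is $1$-lc.
\item $X$ is smooth if $r\ge5$, and has cyclic quotient singularities otherwise.
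\item $\mu(X)\ge k-1$.
\end{enumerate}
In particular, these varieties are not stably birationally bounded.
\end{theorem}

The ranks $r=0$ and $r=n$ are covered by \cite{Bir}. So for $n\ge8$ and any $\delta\in(0,1]$, Question~\ref{q:adjoint} has a positive answer in rank $r$ if and only if $r\in\{0,n\}$. The theorem also shows that the hypothesis $t\le1-\varepsilon$ in \cite[Theorem B]{CHL} cannot be dropped, even if $X$ is smooth, the structure is $1$-lc, and only a birational conclusion is sought.

We then turn to the endpoint $t=1$.

\begin{theorem}[Theorem~\ref{thm:fano}]
Suppose that $5\le r<n$ or $(n,r)=(5,4)$. For every integer $k\ge2$, there is a smooth projective variety $X$ of dimension $n$ with $\mu(X)\ge k-1$ that carries a log canonical algebraically integrable Fano foliation of rank $r$.
\end{theorem}

Some restriction on the rank is needed here, since by Wahl's theorem \cite{Wah} only projective spaces carry Fano foliations of rank one. We do not determine the smallest dimension and rank in which birational boundedness fails. In particular, we leave both questions open in dimensions three and four.

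The closest earlier results are those of Lin \cite{Lin} and Okada \cite{Oka}, who proved that klt Fano varieties are birationally unbounded. Like them, we start from hypersurfaces in increasingly twisted projective bundles. The singularities of their Fano models necessarily get worse along the sequence. Here the twisting is absorbed by a foliation, and the ambient variety can stay smooth. To bound $\mu$ from below, we use the motivic volume of Nicaise and Shinder \cite{NS}. Its use to detect variation of stable birational types is due to Shinder \cite{Shi} and was developed by Nicaise and Ottem \cite{NO22}.

\section{Preliminaries}

Varieties are defined over $\bC$ unless another field is named. We follow \cite{KM} for singularities of pairs. Projective bundles parametrize quotients, and we often denote a divisor and its pullback by the same letter.

\subsection{Foliations}
Let $X$ be a normal $\bQ$-factorial variety of dimension $n$. Every foliation $\cF$ that we construct is \emph{induced by} algebraically independent rational functions $g_1,\dots,g_c$. This means that $\cF$ is the sheaf of vector fields annihilating these functions. Its rank is $r=n-c$, and it is the kernel of
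\[
\omega=d\log g_1\wedge\dots\wedge d\log g_c .
\]

Let $E$ be a prime divisor on a normal birational model $\pi\colon Y\to X$, with valuation $v_E$, and let $\cF_Y$ be the transformed foliation. Put $\iota(E)=0$ if $E$ is $\cF_Y$-invariant and $\iota(E)=1$ otherwise. The log discrepancies of $E$ are
\[
A_X(E)=\mult_E(K_Y-\pi^*K_X)+1,\qquad
A_\cF(E)=\mult_E(K_{\cF_Y}-\pi^*K_\cF)+\iota(E).
\]
The foliation is \emph{log canonical} if $A_\cF(E)\ge0$ for all $E$, and \emph{Fano} if $-K_\cF$ is ample.

For a non-zero rational $p$-form $\eta$, let $\ord_E\eta$ and $\lord_E\eta$ be its orders at the generic point of $E$ as a section of $\Omega^p_Y$ and of $\Omega^p_Y(\log E)$, respectively. Put $\Div_Y\eta=\sum_{E\subset Y}(\ord_E\eta)E$. For a non-constant rational function $h$ and forms with $\eta\wedge\eta'\neq0$, we have
\begin{equation}\label{eq:lord}
\lord_E(d\log h)\ge0,\qquad \lord_E(\eta\wedge\eta')\ge\lord_E\eta+\lord_E\eta' .
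\end{equation}
The following computations are standard. We include them because we must control all divisors over $X$.

\begin{lemma}\label{lem:disc}
With the notation above, the following hold.
\begin{enumerate}
\item $K_\cF\sim K_X-\Div_X\omega$ and $A_\cF(E)=A_X(E)+v_E(\Div_X\omega)-\lord_E\omega$.
\item If $\iota(E)=1$, then $v_E$ is trivial on $\bC(g_1,\dots,g_c)$. If $v_E$ is trivial on this field, then $\lord_E\omega=0$.
\item Let $h_1,\dots,h_r$ be rational functions with $\Theta=\omega\wedge d\log h_1\wedge\dots\wedge d\log h_r\ne0$, and put $B=\Div_X\omega-\Div_X\Theta$. Then $A_\cF(E)\ge v_E(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates at a general point of $E$ with $E=\{x=0\}$. Write
\[
x^{-\ord_E\omega}\,\omega=dx\wedge\alpha+\beta ,
\]
where $\alpha$ and $\beta$ do not involve $dx$. Then $E$ is invariant if and only if $x$ divides $\beta$. Hence $\lord_E\omega=\ord_E\omega+1-\iota(E)$. The determinant of the conormal sheaf of $\cF_Y$ is $\cO_Y(\Div_Y\omega)$, so we may take $K_{\cF_Y}=K_Y-\Div_Y\omega$ on every model. These two formulas give (1).

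Suppose that $g\in\bC(g_1,\dots,g_c)^*$ and $v_E(g)\neq0$. Taking the residue along $E$ in
\[
d\log g\wedge(dx\wedge\alpha+\beta)=0
\]
gives $\beta|_E=0$, so $E$ is invariant. If there is no such $g$, the functions $g_i|_E$ are algebraically independent. Then $\omega$ is regular at the generic point of $E$ and restricts to a non-zero form on $E$. This proves (2).

Finally, $A_X(E)=\lord_E\Theta-v_E(\Div_X\Theta)$. By (1) and \eqref{eq:lord},
\[
A_\cF(E)=v_E(B)+\lord_E\Theta-\lord_E\omega\ge v_E(B).\qedhere
\]
\end{proof}

\subsection{Stable birational types}
Two varieties $X$ and $X'$ are \emph{stably birational} if $X\times\bP^a$ and $X'\times\bP^b$ are birational for some $a,b\ge0$. We write $[X]$ for the equivalence class of $X$. A set of varieties is \emph{stably birationally bounded} if there is a projective morphism of schemes of finite type over $\bC$ such that every member of the set is stably birational to a closed fibre. A birationally bounded set has this property.

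\begin{definition}\label{def:mu}
Let $X$ be a variety over an algebraically closed field of characteristic zero. We say that $[X]$ is \emph{defined over} an algebraically closed subfield $L$ if $X$ is stably birational to the base change of an $L$-variety. Let $\mu(X)$ be the least value of $\trdeg_\bQ L$ among such $L$.
\end{definition}

The number $\mu(X)$ depends only on $[X]$. It is unchanged by base change along an isomorphism of fields.

\begin{lemma}\label{lem:bounded}
The function $\mu$ is bounded on every stably birationally bounded set.
\end{lemma}

\begin{proof}
A morphism $\mathcal Y\to S$ of schemes of finite type over $\bC$ is defined over a finitely generated field $L_0$. Each closed fibre is defined over an extension of $L_0$ of transcendence degree at most $\dim S$.
\end{proof}

Let $\bK=\bigcup_{N\ge1}\bC((\tau^{1/N}))$ be the field of Puiseux series.

\begin{remark}\label{rem:iso}
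Both $\bC$ and $\bK$ are algebraically closed and have the cardinality of the continuum. So if $L\subset\bC$ is a countable subfield, and $a\in\bC$ and $b\in\bK$ are transcendental over $L$, then some $L$-isomorphism $\bC\to\bK$ sends $a$ to $b$.
\end{remark}

A \emph{semistable model} over a discrete valuation ring is a regular, flat, projective scheme whose special fibre is a reduced simple normal crossing divisor. Its \emph{strata} are the connected components of the non-empty intersections of components of the special fibre. Their codimension is measured in the special fibre. Let $\bZ[\mathrm{SB}_L]$ be the free abelian group on the stable birational classes of varieties over $L$.

\begin{theorem}[{\cite{NS}, \cite[Corollary 3.3.5]{NO21}}]\label{thm:vol}
There is a homomorphism $\Vol\colon\bZ[\mathrm{SB}_\bK]\to\bZ[\mathrm{SB}_\bC]$ such that, for every semistable model $\mathcal X$ over some $\bC[[\tau^{1/N}]]$,
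\[
\Vol[\mathcal X_\bK]=\sum_{S\ \mathrm{a\ stratum}}(-1)^{\operatorname{codim}S}[S].
\]
In particular, if $\mathcal X$ is smooth with connected fibres, then $\Vol[\mathcal X_\bK]$ is the class of the special fibre.
\end{theorem}

\begin{lemma}\label{lem:field}
Let $Y$ be a variety over $\bK$ and let $L\subset\bC$ be a countable algebraically closed subfield. There is an algebraically closed field $L'$ with $L\subseteq L'\subset\bC$ and $\trdeg_LL'\le\mu(Y)$ over which every class occurring in $\Vol[Y]$ is defined.
\end{lemma}

\begin{proof}
Put $d=\mu(Y)$. By resolution of singularities, we may assume that $Y$ is the base change of a smooth projective variety $Y_1$ over a finitely generated extension $K_1\subset\bK$ of $L$, with $\trdeg_LK_1\le d$. Choose $N$ with $K_1\subset\bC((\tau^{1/N}))$ and adjoin $\tau^{1/N}$ to $K_1$. Now $\trdeg_LK_1\le d+1$.

The ring $R=K_1\cap\bC[[\tau^{1/N}]]$ is a discrete valuation ring with uniformizer $\tau^{1/N}$, and its residue field $L_1$ is a subfield of $\bC$ containing $L$. If elements of $R$ have algebraically independent residues over $L$, then they and $\tau$ are algebraically independent over $L$. Thus $\trdeg_LL_1\le d$.

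Apply semistable reduction \cite{KKMS} over the completion $\widehat R\simeq L_1[[\tau^{1/N}]]$. After replacing $N$ by a multiple, which does not change $L_1$, we get a semistable model of $Y_1$ over $\widehat R$. The extension $\widehat R\to\bC[[\tau^{1/N}]]$ preserves the uniformizer and is separable on residue fields. So the base change of the model is again semistable. Its strata are defined over the algebraic closure $L'$ of $L_1$ in $\bC$, and we conclude by Theorem~\ref{thm:vol}.
\end{proof}

\section{Adjoint foliated structures}

We use the conventions of \cite[Section 3]{CC}. All our structures have zero boundary.

\begin{definition}
Let $\cF$ be a foliation on a normal $\bQ$-factorial projective variety $X$, and let $t\in[0,1]$. Put
\[
K_t=tK_\cF+(1-t)K_X,\qquad a_t(E)=tA_\cF(E)+(1-t)A_X(E).
\]
The adjoint foliated structure $(X,\cF,t)$ is \emph{Fano} if $-K_t$ is ample. For $\delta\in(0,1]$, it is \emph{$\delta$-lc} if $a_t(E)\ge\delta\,(t\iota(E)+1-t)$ for every prime divisor $E$ over $X$.
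\end{definition}

The strongest of these conditions is $\delta=1$. It requires $a_t(E)\ge1-t$ for invariant divisors and $a_t(E)\ge1$ for the others. The next proposition reduces it to a condition on the divisors of the first integrals.

\begin{proposition}\label{prop:log}
Let $X$ be smooth and projective, and let $D$ be a reduced simple normal crossing divisor. Let $\cF$ be induced by invertible functions $g_1,\dots,g_c$ on $X\setminus D$. Assume that every component of $D$ is a zero or a pole of some $g_i$, and that $\omega=\bigwedge d\log g_i$ is a nowhere vanishing section of $\Omega^c_X(\log D)$.
\begin{enumerate}
\item $K_\cF\sim K_X+D$, and $\cF$ is log canonical.
\item Let $k$ be a positive integer. Suppose that every non-invariant divisor $E$ over $X$ satisfies $v_E(D)=0$ or $v_E(D)\ge k$. Then $(X,\cF,1-\frac1k)$ is $1$-lc.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The components of $D$ are invariant by Lemma~\ref{lem:disc}(2). Along each of them $\omega$ has logarithmic order $0$, and hence order $-1$. So $\Div_X\omega=-D$ and $K_\cF\sim K_X+D$.

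Near any point $p$, the bundle $\Omega^1_X(\log D)$ has a basis of forms $d\log h$. Indeed, choose local parameters adapted to $D$. Take $h=x$ if the parameter $x$ defines a component of $D$, and $h=1+x$ otherwise. The wedge product of $\omega$ with some $r$ of these forms generates $\Omega^n_X(\log D)$ at $p$. The corresponding divisor $B$ in Lemma~\ref{lem:disc}(3) is zero near $p$. So $A_\cF(E)\ge0$ whenever the centre of $E$ contains $p$.

(2) Put $t=1-\frac1k$. If $E$ is invariant, then $a_t(E)\ge(1-t)A_X(E)\ge1-t$. If $E$ is not invariant, Lemma~\ref{lem:disc} gives $A_\cF(E)=A_X(E)-v_E(D)$, and so
\[
a_t(E)=\bigl(A_X(E)-v_E(D)\bigr)+\tfrac1k\,v_E(D).
\]
The first term is non-negative because $(X,D)$ is log canonical. It is at least $1$ if $v_E(D)=0$. Otherwise the second term is at least $1$.
\end{proof}

\section{Base changes of a pencil}

In this section we construct the varieties on which our examples are built. The idea is to let a degree $k$ base change of a pencil degenerate to $k$ copies of the pencil, glued along $k-1$ fibres. The motivic volume remembers these fibres.

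\begin{theorem}\label{thm:basechange}
Let $V$ be a smooth projective variety and let $p\colon V\to\bP^1$ be a surjective morphism with connected fibres. Suppose that $p$ has two smooth fibres that are not stably birational. Then for every $k\ge2$ there is a morphism $\phi\colon\bP^1\to\bP^1$ of degree $k$ such that $V_\phi=V\times_{\bP^1,\phi}\bP^1$ is smooth and $\mu(V_\phi)\ge k-1$.
\end{theorem}

\begin{proof}
Write $V_z=p^{-1}(z)$. Choose the coordinate so that the two given fibres lie over points $b_0,b_1\in\bC$. Let $L\subset\bC$ be a countable algebraically closed field containing $b_0$ and $b_1$, over which $p$ is defined. Choose $z_1,\dots,z_{k-1}\in\bC$ algebraically independent over $L$. The critical values of $p$ lie in $\bP^1(L)$, so each $V_{z_i}$ is smooth. Consider the map of degree $k$ over $\bK$ given by
\[
\phi(z)=z+\tau\sum_{i=1}^{k-1}\frac1{z-z_i}.
\]
It suffices to prove the assertion for this $\phi$. Indeed, an $L$-isomorphism $\bK\simeq\bC$ then transports it to a base change of $p$ over $\bC$.

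\begin{claim}
$V_\phi$ is smooth, and $\Vol[V_\phi]=k[V]-\sum_{i=1}^{k-1}[V_{z_i}]$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $R=\bC[[\tau]]$, and let $\mathcal C$ be the blow-up of $\bP^1_R$ at the points $z=z_i$ of the special fibre. Its special fibre is reduced. It consists of the original line and $k-1$ disjoint exceptional lines, each meeting the original line in one node.

Near the $i$-th centre, $\phi$ is the sum of $\tau/(z-z_i)$ and a regular function with value $z_i$. So $\phi$ extends to a morphism $\mathcal C\to\bP^1_R$. It is an isomorphism on each component of the special fibre, and it sends the $i$-th node to $z_i$.

Put $\mathcal V=\mathcal C\times_{\bP^1_R}V_R$. Near the nodes, $\mathcal V\to\mathcal C$ is smooth. At the other points of the special fibre, $\mathcal C\to\bP^1_R$ is \'etale, so $\mathcal V$ is smooth over $R$ above them. Thus $\mathcal V$ is regular along its special fibre, and hence everywhere by properness. It is a semistable model whose strata are $k$ copies of $V$ and the $k-1$ intersections $V_{z_i}$. Its geometric generic fibre $V_\phi$ is smooth, and is connected because the fibres of $p$ are. Theorem~\ref{thm:vol} gives the formula.
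\end{proof}

Let $L'$ be the field given by Lemma~\ref{lem:field} for $V_\phi$. Each class $[V_{z_i}]$ either equals $[V]$, which is defined over $L$, or occurs in $\Vol[V_\phi]$ with a negative coefficient. In both cases $[V_{z_i}]=[T_\bC]$ for some smooth projective $L'$-variety $T$.

Suppose that $z_i\notin L'$, and let $j\in\{0,1\}$. By Remark~\ref{rem:iso}, some $L'$-isomorphism $\bC\to\bK$ sends $z_i$ to $b_j+\tau$. Therefore the fibre of $V_\bK$ over $b_j+\tau$ is stably birational to $T_\bK$. Both varieties have smooth models over $R$, so applying $\Vol$ gives $[V_{b_j}]=[T_\bC]$. Hence $[V_{b_0}]=[V_{b_1}]$, contrary to our assumption.

Thus all the $z_i$ lie in $L'$, and $k-1\le\trdeg_LL'\le\mu(V_\phi)$.
\end{proof}

We apply the theorem to pencils of quartic double covers. Call a form \emph{smooth} if it defines a smooth projective hypersurface. For a quartic form $f$, let $Q_f$ be the double cover $u^2=f$ of projective space.

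\begin{lemma}\label{lem:quartic}
Let $m\in\{3,4\}$ and $x=(x_1,\dots,x_m)$. There is a smooth quartic form $f(x,z_0,z_1)$ such that $f(x,z_0,0)$, $f(x,0,z_1)$ and $f(x,0,0)$ are smooth, and such that the $m$-folds $Q_{f(x,z_0,0)}$ and $Q_{f(x,0,z_1)}$ are not stably birational.
\end{lemma}

We deduce this from known irrationality theorems in Appendix~\ref{app}.

\begin{example}[The varieties $V_{m,k}$]\label{ex:V}
Let $m$ and $f$ be as in Lemma~\ref{lem:quartic}, and let $k\ge2$. Blowing up $Q_f$ along the smooth subvariety $z_0=z_1=0$ resolves the pencil $(z_0:z_1)$. The resulting morphism satisfies the hypotheses of Theorem~\ref{thm:basechange}. Write the map given by that theorem as $\phi=(\phi_0:\phi_1)$, where $\phi_0$ and $\phi_1$ are coprime binary forms of degree $k$. Denote the base change by $V=V_{m,k}$. It is smooth of dimension $m+1$, and
\begin{equation}\label{eq:mu}
\mu(V)\ge k-1 .
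\end{equation}

Explicitly, let $P=\bP(\cO^{\oplus m}\oplus\cO(k))\to\bP^1$, with tautological class $H$ and fibre class $F$. Its homogeneous coordinates are $z_0,z_1$ of class $F$, $x_1,\dots,x_m$ of class $H$, and $w$ of class $H-kF$. Then $V$ is the double cover of $P$ given by
\[
u^2=f\bigl(x,\,w\phi_0(z),\,w\phi_1(z)\bigr).
\]
The branch divisor has class $4H$. The divisor $D_w=\{w=0\}\subset V$ is isomorphic to $Q_{f(x,0,0)}\times\bP^1$, so it is smooth. We have
\begin{equation}\label{eq:KV}
-K_V\sim(m-1)H+(2-k)F,\qquad D_w\sim H-kF .
\end{equation}
The systems $|H|$ and $|F|$ are base point free, and together they define a finite morphism. So $aH+bF$ is ample for all $a,b>0$.
\end{example}

\section{Unboundedness of Fano adjoint foliated structures}

Every ambient variety constructed below is birational to the product of some $V_{m,k}$ with a projective space. By \eqref{eq:mu}, it satisfies $\mu\ge k-1$.

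\begin{theorem}[Main Theorem]\label{thm:adjoint}
Fix integers $0<r<n$ with $r\ge5$ or $r\le n-4$. For every integer $k\ge2$, there is a log canonical algebraically integrable foliation $\cF$ of rank $r$ on a projective variety $X$ of dimension $n$ such that, for $t=1-\frac1k$:
\begin{enumerate}
\item $-(tK_\cF+(1-t)K_X)$ is ample and $(X,\cF,t)$ is $1$-lc.
\item $X$ is smooth if $r\ge5$, and has cyclic quotient singularities otherwise.
\item $\mu(X)\ge k-1$.
\end{enumerate}
In particular, these varieties are not stably birationally bounded.
\end{theorem}

\begin{proof}
The last assertion follows from (3) and Lemma~\ref{lem:bounded}. We give the construction in three cases.

\smallskip
\emph{Case 1: $(n,r)=(6,5)$.}
Let $V=V_{4,k}$, let $D_H\in|H|$ be general, and put
\[
X=\bP_V\bigl(\cO\oplus\cO(kH+F)\bigr).
\]
Let $S_0$ and $S_\infty$ be the two disjoint sections, labelled so that $S_\infty\sim S_0+kH+F$. Then $|S_\infty|$ is base point free and $S_\infty$ is ample over $V$. By Bertini's theorem,
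\[
D=D_w+D_H+S_0+S_\infty
\]
has simple normal crossings. Since $k(S_\infty-S_0)+D_w\sim(k^2+1)H$, there is a rational function $g$ on $X$ with
\[
\Div g=kS_\infty-kS_0+D_w-(k^2+1)D_H .
\]
Let $\cF$ be induced by $g$. The generator of the fibrewise $\Gm$-action is tangent to $D$, and $d\log g$ takes the constant value $\pm k$ on it. So $d\log g$ vanishes nowhere as a logarithmic form. By Proposition~\ref{prop:log}(1), $\cF$ is log canonical and $K_\cF\sim K_X+D$.

From \eqref{eq:KV} we get
\[
-K_\cF\sim H+2F,\qquad D\sim2S_\infty+(2-k)H-(k+1)F .
\]
Therefore
\[
-K_t\sim_\bQ-K_\cF+\tfrac1kD\sim_\bQ\tfrac1k\bigl(2S_\infty+2H+(k-1)F\bigr),
\]
which is ample.

Let $E$ be a non-invariant divisor over $X$. Let $\alpha_w,\alpha_H,\alpha_0,\alpha_\infty\in\bZ_{\ge0}$ be the values of $v_E$ on the four components of $D$. As $S_0$ and $S_\infty$ are disjoint, $\alpha_0\alpha_\infty=0$. By Lemma~\ref{lem:disc}(2) we have $v_E(g)=0$, that is,
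\[
k\alpha_\infty+\alpha_w=k\alpha_0+(k^2+1)\alpha_H .
\]
If $\alpha_H\ge1$, then $k\,v_E(D)\ge k\alpha_\infty+\alpha_w>k^2$. If $\alpha_H=0$, then $\alpha_w=k(\alpha_0-\alpha_\infty)$, so either $\alpha_w\ge k$ or all four numbers vanish. In every case $v_E(D)=0$ or $v_E(D)\ge k$. By Proposition~\ref{prop:log}(2), the structure is $1$-lc.

\smallskip
\emph{Case 2: $5\le r<n$.}
Put $c=n-r$. Denote the objects of Case 1 by $X_1$, $D_1$ and $g_1$, and let
\[
X=X_1\times\bP^{r-5}\times(\bP^1)^{c-1}.
\]
Let $g_2,\dots,g_c$ be the coordinates on the last factors, and let $D$ be the sum of $D_1$ and their zeros and poles. Proposition~\ref{prop:log} applies to the foliation induced by $g_1,\dots,g_c$.

If $E$ is non-invariant, then $v_E(g_i)=0$ for all $i$. For $i\ge2$ the zero and the pole of $g_i$ are disjoint, so $v_E(D)=v_E(D_1)$. The argument of Case 1 shows that this number is $0$ or at least $k$. Finally, $-K_t$ is the sum of the pullbacks of the ample class of Case 1, of $-K_{\bP^{r-5}}$ and of $-\frac1kK_{(\bP^1)^{c-1}}$. So it is ample.

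\smallskip
\emph{Case 3: $r\le n-4$.}
Let $V=V_{3,k}$ and consider
\[
C=\bigl\{u^2=f(x,\phi_0(z),\phi_1(z))\bigr\}\setminus\{0\}\subset\mathbb A^6 .
\]
Let $\Gm$ act with weight $2k$ on $u$, weight $k$ on $x_1,x_2,x_3$, and weight $1$ on $z_0,z_1$. The open set $\{z\ne0\}$ is a $\Gm$-torsor over $V\setminus D_w$, so it is smooth. At a point with $z=0$ we have $x\ne0$, and $C$ is smooth there because $f(x,0,0)$ is smooth. The quotient $Z=C/\Gm$ is a projective fourfold birational to $V$.

Let $\Gm$ act on $\bP^1$ so that the affine coordinate $y$ has weight $-1$, and put
\[
X_1=(C\times\bP^1)/\Gm\longrightarrow Z .
\]
Let $S_0=\{y=0\}$, $S_\infty=\{y=\infty\}$ and $S=S_0+S_\infty$. The action is free except where $z=0$ and $y\in\{0,\infty\}$, and there the stabilizer is cyclic of order $k$. So $X_1$ has cyclic quotient singularities and is smooth outside $S$. Moreover, $k$ times any Weil divisor on $X_1$ is Cartier.

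Let $A$ be the ample class of $\{z_0=0\}$ on $Z$. The action on $C$ is free in codimension one, so adjunction gives
\[
-K_Z\sim(2k+3k+2-4k)A=(k+2)A,\qquad -K_{X_1}\sim S+(k+2)A .
\]
The invariant function $yz_0$ shows that $S_\infty\sim S_0+A$. Hence $S_\infty$ is semiample. It is also ample over $Z$, so $aS_\infty+bA$ is ample for all $a,b>0$.

Now let $\cF$ be the foliation of rank $r$ induced by the projection
\[
X=X_1\times\bP^{r-1}\times\bP^{n-r-4}\longrightarrow Z\times\bP^{n-r-4}.
\]
Over $\{z\neq0\}$, whose complement in $X$ has codimension two, this is a $(\bP^1\times\bP^{r-1})$-bundle. So $-K_\cF\sim S-K_{\bP^{r-1}}$. As $S\sim2S_\infty-A$, we get
\[
-K_t\sim_\bQ\bigl(2S_\infty+\tfrac2kA\bigr)-K_{\bP^{r-1}}-\tfrac1kK_{\bP^{n-r-4}},
\]
which is ample.

It remains to bound the discrepancies. Let $E$ be a divisor over $X$ and let $p$ be a point of its centre. Choose $\psi$ among $x_1,x_2,x_3,z_0^k,z_1^k$ with $\psi(p)\neq0$, and put $h_1=y^k\psi$. Let $h_2,\dots,h_r$ be affine coordinates on $\bP^{r-1}$ that are invertible at $p$. Near $p$, and outside a subset of codimension two, $\bigwedge d\log h_i$ is a relative volume form with divisor $-S$. So the divisor $B$ in Lemma~\ref{lem:disc}(3) equals $S$ near $p$, and
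\[
A_\cF(E)\ge v_E(S)\ge0 .
\]
In particular, $\cF$ is log canonical. There are three possibilities.
\begin{itemize}
\item $E$ is not invariant. Then $E$ dominates $Z\times\bP^{n-r-4}$, so its centre meets the smooth locus of $X$. The divisor $\Div_X\omega$ is vertical, so Lemma~\ref{lem:disc} gives $A_\cF(E)=A_X(E)$. Thus $a_t(E)=A_X(E)\ge1$.
\item $E$ is invariant and $v_E(S)=0$. Then its centre again meets the smooth locus, so $a_t(E)\ge(1-t)A_X(E)\ge1-t$.
\item $E$ is invariant and $v_E(S)>0$. As $kS$ is Cartier, $A_\cF(E)\ge v_E(S)\ge\frac1k$. As $X$ is klt and $kK_X$ is Cartier, $A_X(E)\ge\frac1k$. Thus $a_t(E)\ge\frac1k=1-t$.
\end{itemize}
Hence $(X,\cF,t)$ is $1$-lc.
\end{proof}

\begin{remark}
Bounding the volume above and below does not restore birational boundedness. In Case 1 we have $H^5=2k$ and $H^4\cdot F=2$ on $V$, and $S_\infty|_{S_\infty}=kH+F$. So $S_\infty^6=2k^6+O(k^4)$, and the remaining terms of $(2S_\infty+2H+(k-1)F)^6$ are $O(k^5)$. Therefore $(-K_t)^6\to128$ as $k\to\infty$.
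\end{remark}

\section{Unboundedness of Fano foliations}

The foliations in the previous section are not themselves Fano. We now make $-K_\cF$ ample while keeping the ambient variety smooth.

\begin{theorem}\label{thm:fano}
Suppose that $5\le r<n$ or $(n,r)=(5,4)$. For every integer $k\ge2$, there is a smooth projective variety $X$ of dimension $n$ with $\mu(X)\ge k-1$ that carries a log canonical algebraically integrable Fano foliation of rank $r$.
\end{theorem}

\begin{proof}
\emph{Case 1: $5\le r<n$.}
Put $c=n-r$ and $V=V_{3,k}$, and let
\[
X=\bP_V\bigl(\cO\oplus\cO(H)\oplus\cO(kF)^{\oplus c}\bigr)\times\bP^{r-5}.
\]
The tautological class $T$ of the first factor is base point free and relatively ample. The last $c+1$ summands give coordinate divisors
\[
S_0\sim T-H,\qquad S_1\sim\dots\sim S_c\sim T-kF .
\]
By \eqref{eq:KV}, there are rational functions $g_1,\dots,g_c$ with $\Div g_i=S_i-S_0-D_w$. The divisor $D=D_w+S_0+\dots+S_c$ has simple normal crossings.

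For $1\le j\le c$, let $\xi_j$ be the vector field that scales the coordinate defining $S_j$. It is tangent to $D$, and $(d\log g_i)(\xi_j)=\delta_{ij}$. So Proposition~\ref{prop:log}(1) applies to the foliation $\cF$ induced by the $g_i$. It is log canonical, and
\[
-K_\cF\sim T-(K_V+D_w)-K_{\bP^{r-5}}\sim T+H+2F-K_{\bP^{r-5}}
\]
is ample.

\smallskip
\emph{Case 2: $(n,r)=(5,4)$.}
Let $X=V_{4,k}$. Choose the coordinate $x_1$ so that the plane $x_1=0$ is transverse to the quartic surface $f(x,0,0)=0$. Let $\cF$ be induced by $g=x_1/(wz_0^k)$. For $\lambda\in\bC$, define divisors on $X$ by
\[
F_0=\{z_0=0\},\qquad G_\lambda=\{x_1=\lambda wz_0^k\},\qquad \Gamma_\lambda=D_w+F_0+G_\lambda .
\]

\begin{claim}
$(X,\Gamma_\lambda)$ is log canonical for every $\lambda\in\bC$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $R\subset P$ be the branch divisor of $X\to P$, and put
\[
\Xi=\{w=0\}+\{x_1=\lambda wz_0^k\}+\tfrac12R
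\]
on $P$. Consider its restriction $\Xi_z$ to a fibre $P_z\simeq\bP^4$. Substitute $\varepsilon w$ for $w$ in the last two components of $\Xi_z$. This gives a family of pairs over the $\varepsilon$-line. The members with $\varepsilon\ne0$ are isomorphic to $(P_z,\Xi_z)$, and the central member is
\[
\bigl(\bP^4,\ \{w=0\}+\{x_1=0\}+\tfrac12\{f(x,0,0)=0\}\bigr).
\]
Blowing up the point $x=0$ is a log resolution of this pair, and the exceptional divisor has log discrepancy $4-1-2=1$. So the central member is log canonical. Log canonicity is open in this proper family, so $(P_z,\Xi_z)$ is log canonical too.

By inversion of adjunction \cite{Kaw}, $(P,\Xi+P_z)$ is log canonical near $P_z$ for every $z$. Hence $(P,\Xi+\{z_0=0\})$ is log canonical. Its crepant pullback to $X$ is $(X,\Gamma_\lambda)$, so the claim follows from \cite[Proposition 5.20]{KM}.
\end{proof}

In particular, every $\Gamma_\lambda$ is reduced. So $dg$ does not vanish along any divisor outside $D_w+F_0$. Since $\Div(g-\lambda)=G_\lambda-D_w-kF_0$, the form $\omega_\lambda=d\log(g-\lambda)$ has divisor $-\Gamma_\lambda$. By Lemma~\ref{lem:disc}(1) and \eqref{eq:KV},
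\[
-K_\cF\sim-(K_X+\Gamma_\lambda)\sim H+F,
\]
which is ample.

Let $E$ be a divisor over $X$. If $v_E(g-\lambda)\ne0$ for some $\lambda$, then $\omega_\lambda$ has a non-zero residue along $E$, so $\lord_E\omega_\lambda=0$. Otherwise $v_E$ is trivial on $\bC(g)$, and $\lord_E\omega_\lambda=0$ for every $\lambda$ by Lemma~\ref{lem:disc}(2). In both cases, for a suitable $\lambda$,
\[
A_\cF(E)=A_X(E)-v_E(\Gamma_\lambda)\ge0
\]
by the claim. Thus $\cF$ is log canonical.
\end{proof}

\appendix
\section{Quartic double covers}\label{app}

We prove Lemma~\ref{lem:quartic}. The argument is Shinder's \cite{Shi}, adapted so that a hyperplane section stays fixed. The input is the following result, due to Voisin for $m=3$ and to Hassett, Pirutka and Tschinkel for $m=4$.

\begin{theorem}[\cite{Voi}, \cite{HPT}]\label{thm:irr}
For $m\in\{3,4\}$, the double cover of $\bP^m$ branched along a very general quartic is not stably rational.
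\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:quartic}]
Call two smooth quartic forms in $m+1$ variables \emph{adjacent} if they have the same restriction to some hyperplane, and this restriction is smooth. We first show that some adjacent forms define double covers that are not stably birational. Suppose not.

By Theorem~\ref{thm:irr}, there is a smooth quartic $e$ such that $Q_e$ is not stably rational. Choose coordinates $y_0,\dots,y_m$ so that all the restrictions $e|_{y_i=0}$ are smooth. For cubic forms $h_0,\dots,h_m$, put
\[
e_j=e+\sum_{i<j}y_ih_i\qquad(0\le j\le m+1).
\]
The tuples $(h_i)$ for which all the $e_j$ and their restrictions to the coordinate hyperplanes are smooth form an open set containing $0$. For such a tuple, $e_j$ and $e_{j+1}$ are adjacent for each $j\le m$. The map $(h_i)\mapsto e_{m+1}$ is affine linear and surjective. So there is a dense open set $U$ of smooth quartics whose double covers are all stably birational to $Q_e$.

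Take a smooth quadric $q$ and a general quartic $h$. Then $q^2+\tau h\in U(\bK)$. Choose a countable field $L\subset\bC$ over which $e$ and $U$ are defined. Using an $L$-isomorphism $\bK\simeq\bC$, we see that $Q_{q^2+\tau h}$ is stably birational to $(Q_e)_\bK$. Its volume is therefore $[Q_e]$.

On the other hand, this variety has the model $(u-q)(u+q)=\tau h$ over $\bC[[\tau]]$. The model is singular only along $u=q=h=\tau=0$, where it has transversally ordinary double points. Blowing up the component $u-q=\tau=0$ gives a small resolution, which is a semistable model. Its special fibre has two rational components, meeting along a variety birational to the quadric $q=0$. So the volume is $2[\mathrm{pt}]-[\mathrm{pt}]=[\mathrm{pt}]$. This contradicts the choice of $e$.

We have thus found smooth quartics $f_0(x,z_0)$ and $f_1(x,z_1)$ with $[Q_{f_0}]\ne[Q_{f_1}]$, such that $f_0(x,0)=f_1(x,0)$ is smooth. Put
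\[
f=f_0(x,z_0)+f_1(x,z_1)-f_0(x,0)+z_0z_1\,q'(x,z_0,z_1),
\]
where $q'$ is a general quadric. By Bertini's theorem, the hypersurface $f=0$ is smooth away from $z_0z_1=0$. It is smooth along $z_0z_1=0$ because its two hyperplane sections $f_0=0$ and $f_1=0$ are smooth. So $f$ has all the required properties.
\end{proof}

\end{document}
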